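\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Nx}{\mathcal{N}}

\begin{document}
\title{Trees of cliques minimize the bond percolation threshold of clustered networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clustering is known to raise the bond percolation threshold above that of an unclustered network with the same correlation structure. We find the least amount by which it must do so, allowing triangles and longer loops to overlap in any way. If all degrees are at most $z$ and every edge lies in at least $c-2$ triangles, the threshold obeys $(z-c+1)\pi_c(p_{th})\ge1$, where $\pi_c$ is the probability that two given nodes of a $c$-clique are connected. A tree of $c$-cliques attains this bound. For heterogeneous networks and occupation probabilities up to $1/[15(c-1)]$, we prove that a tree of cliques also has the largest mean cluster size compatible with its correlation structure.
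\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A network is clustered when the neighbors of a node tend to be linked to each other, so that its edges form many triangles. In bond percolation each edge is occupied independently with probability $p$, and the threshold $p_{th}$ marks the onset of large connected clusters. The effect of triangles on $p_{th}$ matters both for epidemics and for the robustness of networks.

This effect is well understood in random models built from cliques that are joined in a locally tree-like way \cite{N03,N09,G09,CL}. Miller \cite{Miller} showed for triangles, and Gleeson, Melnik and Hackett \cite{GMH} for larger cliques, that such a network has a threshold at least as large as an unclustered network with the same degrees and correlation structure. Ref.~\cite{GMH} also proves $p_{th}\ge1/(z-1)$ for the $z$-regular networks of Ref.~\cite{G09}, and leaves the treatment of other networks open.

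For general networks, comparison with the universal covering tree \cite{BS} gives the non-backtracking bound \cite{KNZ,HP}. The inequality is strict for quasi-transitive graphs with loops and a non-trivial transition \cite{MS,Bhadoo}, but those results do not identify the smallest possible gap. Lin, Chen and Zhang \cite{LCZ} improve the bound by excluding walks that close a triangle, although their bound is not exact even on a tree of triangles. The closest result to ours is that of Zhang \cite{Zhang}. It is exact on trees of triangles, but it uses an edge-disjoint family of triangles, so each edge is credited with at most one. Message passing with overlapping loops \cite{CN} uses them all, but is an approximation.

Here we prove bounds that take account of many triangles on each edge and cannot be improved. The clique models turn out to be extremal: \emph{no other arrangement of the required triangles percolates more easily}. Section~\ref{s2} treats regular graphs and Section~\ref{s3} heterogeneous networks. Section~\ref{s4} makes the comparison at fixed correlation structure, and Section~\ref{s5} concludes. The longer proofs are in the appendices.

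We first fix notation. Networks are simple graphs of bounded degree, finite or infinite, and $q=1-p\in(0,1)$. Let $\tau_{xy}$ be the probability that $x$ and $y$ are connected, and $\chi_x=\sum_y\tau_{xy}$ the mean size of the cluster of $x$. We define $p_{th}$ as the point where $\chi$ ceases to be finite. For a sequence of finite networks, it is the point where the node average of $\chi$ ceases to be bounded. There is no giant component below $p_{th}$, so our lower bounds also hold for the usual threshold. The two thresholds agree on quasi-transitive graphs \cite{AV}.

As in Refs.~\cite{Miller,GMH}, we color the edges, using finitely many colors. Each color $i$ carries an integer $c_i\ge2$, and we always assume:
\begin{quote}
Every edge of color $i$ lies in at least $c_i-2$ triangles whose three edges have color $i$.
\end{quote}
This is a condition on the edge multiplicities of Ref.~\cite{SB}, and it is empty when $c_i=2$. Any network can be colored in this way. For example, color its $c$-truss red (the largest subgraph with every edge in at least $c-2$ triangles \cite{Cohen}), and color the rest green with parameter $2$.

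A \emph{tree of cliques} is a connected network whose blocks are monochromatic cliques, those of color $i$ having $c_i$ nodes. The models of Refs.~\cite{N03,N09,G09} are locally of this form. A general colored network need not contain any clique larger than a triangle.

Let $\pi_c(p)$ be the probability that two given nodes of the complete graph $K_c$ are connected. Thus
\[
\pi_2=p,\qquad \pi_3=p+p^2-p^3,\qquad \pi_4=p+2p^2-7p^4+7p^5-2p^6 .
\]
We set
\begin{equation}
\zeta_c=c-1+\frac1{\pi_c},\qquad \kappa_c=(1-\pi_c)\zeta_c ,
\end{equation}
and write $\pi_{xy},\zeta_{xy},\kappa_{xy}$ for the values belonging to the color of the edge $xy$.

\section{Regular graphs}\label{s2}

Our first result holds for all $p$. It applies to any network and is sharp for regular ones.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\Lambda=\max_x\sum_{y\sim x}1/\zeta_{xy}$. If $\Lambda<1$, then every node $o$ satisfies}
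\begin{equation}\label{thm1}
\chi_o\le\frac1{1-\Lambda}.
\end{equation}
\emph{On a tree of cliques in which all nodes belong to the same number of cliques of each color, equality holds for $\Lambda<1$, and $\chi_o=\infty$ for $\Lambda\ge1$.}\medskip

The bound is proved in Appendix~\ref{aB}. The value on trees of cliques is known \cite{N03,Koz} and is recalled in Appendix~\ref{aA}.

With one color and degrees at most $z$ we have $\Lambda\le z/\zeta_c$. Hence, if every edge lies in at least $c-2$ triangles and the network has a transition,
\begin{equation}\label{reg}
(z-c+1)\,\pi_c(p_{th})\ge1 .
\end{equation}
The case $c=2$ is the classical bound $p_{th}\ge1/(z-1)$. When $z/(c-1)$ is an integer $\mu\ge2$, the tree with $\mu$ cliques at each node gives equality. It is the local limit of the regular networks of Ref.~\cite{N03}, with clustering coefficient $C=(c-2)/(z-1)$. These networks appear in Ref.~\cite{GMH} as examples. Equation~(\ref{reg}) shows that they have the lowest threshold among all $z$-regular networks with at least $C(z-1)$ triangles on every edge.

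For $z=6$ the minimum thresholds for $0$, $1$ and $2$ triangles per edge are the roots of $5p=1$, $4\pi_3=1$ and $3\pi_4=1$. They are $0.2$, about $0.214$, and about $0.238$. For fixed $c$ and large $z$, the expansion $1/\pi_c=1/p-(c-2)+2(c-2)p+O(p^2)$ turns (\ref{reg}) into
\begin{equation}
p_{th}\ge\frac1{z-1}+\frac{2(c-2)}{(z-1)^3}+O(z^{-4}).
\end{equation}
On a regular network, an edge-disjoint family of triangles \cite{Zhang} can at best reproduce the case $c=3$. The gain over $1/(z-1)$ obtained here is asymptotically $c-2$ times larger.

Two colors show that other standard models are also extremal. Take $c-1$ red edges and $z-c+1$ green edges at each node. Then $\Lambda=1$ is the threshold condition of Ref.~\cite{G09} for regular networks with every node in a $c$-clique. Taking instead $c=3$ and $2t$ red edges shows that the model of Ref.~\cite{N09}, with $t$ triangles per node, is extremal among $z$-regular networks in which at least $2t$ edges at every node lie in triangles.

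\section{Heterogeneous networks}\label{s3}

When degrees vary, the maximum defining $\Lambda$ is wasteful. We replace it by the linear equations
\begin{equation}\label{heq}
h_x=1+\sum_{y\sim x}\frac{h_y-\pi_{xy}h_x}{\kappa_{xy}} .
\end{equation}
Put $d_x=1+\sum_{y\sim x}\pi_{xy}/\kappa_{xy}$, and let $P_{xy}=1/(d_x\kappa_{xy})$ on edges and zero elsewhere. Then (\ref{heq}) reads $h=1/d+Ph$. Its smallest non-negative solution, possibly infinite, is
\begin{equation}\label{hstar}
h^*_x=\sum_{k\ge0}\sum_y (P^k)_{xy}/d_y .
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that}
\begin{equation}\label{small}
(c_i-1)\,p\le\tfrac1{15}\quad\text{\emph{for every color with }}c_i\ge3 .
\end{equation}
\emph{Then $\chi_o\le h^*_o$ for every node $o$. Equality holds on every tree of cliques.}\medskip

Condition (\ref{small}) does not involve the degrees, so hubs of any size are allowed. The theorem follows from the local inequality
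\begin{equation}\label{local}
\tau_{ox}\le\delta_{ox}+\sum_{y\sim x}\frac{\tau_{oy}-\pi_{xy}\tau_{ox}}{\kappa_{xy}},
\end{equation}
which we prove in Appendices~\ref{aC} and \ref{aD}. Some restriction on $p$ is needed for (\ref{local}). It fails at $p=1/2$, $c=3$, for two triangles sharing the edge $ox$.

\section{Networks with the same correlation structure}\label{s4}

To remove the loops from a network $G$, take many copies of it, cut every edge, and reconnect at random the stubs that came from copies of the same edge. This is the rewiring of Ref.~\cite{GMH} with a separate class for each edge. As the number of copies grows, the result looks locally like the universal cover $U$ of $G$, which is the tree of non-backtracking walks. The tree $U$ records the degrees and edge colors met along every walk. We therefore say that two networks have \emph{the same correlation structure} if they have the same colored universal cover.

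\medskip\noindent\textbf{Corollary 1.} \emph{Let $G$ have the same correlation structure as a tree of cliques $T$, and assume (\ref{small}). At corresponding nodes,}
\begin{equation}\label{chain}
\chi^{G}\le\chi^{T}\le\chi^{U}.
\end{equation}

Indeed, (\ref{hstar}) is a sum over walks. The weight of a walk depends only on the colors of the edges at the nodes it visits, and walks lift uniquely to $U$. So $G$ and $T$ have the same $h^*$, and Theorem~2 gives the first inequality. The second is Theorem~2 with every $c_i$ replaced by $2$. That inequality is the known comparison \cite{BS} and is the counterpart of the result of Refs.~\cite{Miller,GMH}. The first inequality is new, and it shows that the whole gap between $T$ and $U$ persists for $G$.

A comparison is available even when no suitable $T$ exists. Define
\begin{equation}
p'_c=\frac{\pi_c}{1+(c-2)\pi_c}.
\end{equation}
We have $p'_2=p$. For $c\ge3$, counting paths gives $\pi_c<p/[1-(c-2)p]$, so $p'_c<p$.

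\medskip\noindent\textbf{Corollary 2.} \emph{Let $G$ be finite and assume (\ref{small}). Let $\chi'_x$ be the mean cluster size at a copy of $x$ in $U$, when edges of color $i$ are occupied with probability $p'_{c_i}$. Then $\sum_x\chi_x\le\sum_x\chi'_x$.}\medskip

To see this, write (\ref{heq}) as $Hh=\one$. The matrix $H$ is symmetric, with non-positive off-diagonal entries, and
\[
h^{\mathsf T}Hh=\sum_xh_x^2+\sum_{\text{edges }xy}\frac1{2\zeta_{xy}}
\Big[\frac{1+\pi_{xy}}{1-\pi_{xy}}(h_x-h_y)^2-(h_x+h_y)^2\Big].
\]
We may assume that $\chi'$ is finite. By Appendix~\ref{aA}, $H'\chi'=\one$, where $H'$ has $\pi_c$ replaced by $p'_c$ and the same $\zeta_c$, because $1+1/p'_c=\zeta_c$. Since $\chi'>0$, the matrix $H'$ is positive definite. Since $p'_c\le\pi_c$, the matrix $H-H'$ is positive semidefinite. Thus $H$ is a Stieltjes matrix, so $H^{-1}\one\ge0$, and Theorem~2 gives
$\sum_x\chi_x\le\one^{\mathsf T}H^{-1}\one\le\one^{\mathsf T}H'^{-1}\one=\sum_x\chi'_x$.

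Consider now a sequence of finite networks with every edge in at least $c-2$ triangles. Let $p_{th}^{U}$ be the threshold of their unclustered counterparts. By Corollary~2, either $p_{th}\ge1/[15(c-1)]$ or
\begin{equation}\label{het}
\Big(\frac1{p^{U}_{th}}-c+2\Big)\,\pi_c(p_{th})\ge1 .
\end{equation}
This strengthens $p_{th}\ge p_{th}^U$ for every $c\ge3$. It reduces to the sharp bound (\ref{reg}) for regular graphs. For a single finite network, $\chi'$ is finite when $p'_c\rho<1$, where $\rho$ is the spectral radius of the non-backtracking matrix. So the criterion $p\rho<1$ of Refs.~\cite{KNZ,HP} is replaced by $(\rho-c+2)\pi_c(p)<1$.

\section{Conclusions}\label{s5}

Triangles on every edge force a definite increase of the bond percolation threshold, however they overlap, and trees of cliques show how small the increase can be. The solvable clique models therefore give rigorous bounds for networks that need not be tree-like on any scale.

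Three limitations remain. First, the hypothesis cannot be replaced by one on the average clustering coefficient, since adding disjoint copies of $K_{z+1}$ raises that average without changing the threshold. Second, we have not proved Theorem~2 outside the range (\ref{small}), whose constant is not optimized. Theorem~1 has no such restriction. Third, our results do not bound the size of the giant component above the threshold.

\appendix
\section{Trees of cliques}\label{aA}

Suppose $\chi$ is finite on a tree of cliques. Fix a clique of $c=m+1$ nodes containing $x$, and drop the subscript $c$. For a node $y$ of the clique, let $u_y$ be its mean cluster size when the edges of the clique are deleted, and let $W=\sum_yu_y$. Then $\chi_y=(1-\pi)u_y+\pi W$. Summing over the other $m$ nodes of the clique,
\[
\sum_{y\ne x}(\chi_y-\pi\chi_x)=(1-\pi)(1+m\pi)(W-u_x)=\kappa(\chi_x-u_x).
\]
The differences $\chi_x-u_x$ for the cliques at $x$ add up to $\chi_x-1$. Hence $\chi$ solves (\ref{heq}). The calculation allows each clique to have its own occupation probability.

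It follows that $h^*\le\chi$, which gives the equality statement in Theorem~2 once the bound is proved. If all nodes are alike, (\ref{heq}) becomes $\chi=1+\Lambda\chi$. This gives the equality statement in Theorem~1.

\section{Proof of Theorem 1}\label{aB}

The following notation is used in all remaining appendices. Fix a node $x$ and a color with parameter $c$. Put $m=c-1$, drop the subscript $c$, and let $\theta(a)=1-q^a$. Let $Q$ be the set of neighbors joined to $x$ by edges of this color. Each node of $Q$ has at least $m-1$ neighbors in $Q$. Therefore:
\begin{quote}
$(*)$ If an exploration has found $s\le m$ nodes of $Q$, each of them has at least $m-s$ neighbors in $Q$ that have not been found.
\end{quote}
In $K_m$ this number is exactly $m-s$. By testing only $m-s$ of the available edges, we can reproduce an exploration of $K_m$ inside $Q$.

Let $T_y\in\{0,1,\dots,\infty\}$ be the distance from $o$ to $y$ along occupied edges. For $x\ne o$ define
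\[
X_k=\#\{y\in Q:T_y\le k,\ T_y<T_x\}+\#\{y\in Q:T_y\le T_x\le k\}.
\]
Let $F_k$ be the event that $T_x\le k$ and $x$ has an occupied edge to some $y\in Q$ with $T_y=T_x-1$.

\medskip\noindent\textbf{Lemma 1.} \emph{For all $k\ge0$, $\E X_k\ge\zeta\,\Prob(F_k)$.}\medskip

\emph{Proof.} Let $r(a,u)$ be the probability that a given node of $K_{a+u+1}$ is connected to a given set of $a$ other nodes, called sources. Revealing the edges at the sources gives the Reed--Frost recursion
\begin{equation}\label{rec}
r(a,u)=\theta(a)+q^a\,\E\, r(Y,u-Y),\qquad Y\sim\mathrm{Bin}(u,\theta(a)).
\end{equation}
For $1\le u\le m$ we have $r(a+1,u-1)-r(a,u)\le\pi_{u+1}\le\pi$, because a new source helps only through a path that avoids the old ones. Also $r(a+1,0)-r(a,0)=pq^a\le\pi$. Hence
\[
V(a,s)=a-r\big(a,(m-s)_+\big)/\pi
\]
satisfies $V(a+1,s+1)\ge V(a,s)$ and $V(0,s)=0$.

Reveal the cluster of $o$ one generation at a time. Let $a_k$ and $s_k$ count the nodes of $Q$ with $T_y=k$ and with $T_y\le k$. We claim that
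\[
M_k=X_k-\zeta\one_{F_k}-\one_{\{T_x>k\}}\,r\big(a_k,(m-s_k)_+\big)/\pi
\]
is a submartingale. Since $M_0=V(a_0,a_0)\ge0$, this proves the lemma.

The process is constant once $T_x\le k$. Condition on a history with $T_x>k$, and write $a=a_k$, $s=s_k$, $u=(m-s)_+$ and $a'=a_{k+1}$. Then $M_k=s-r(a,u)/\pi$.

With probability $\theta(a)$, independently of $a'$, one of the $a$ newest nodes of $Q$ has an occupied edge to $x$. In that case $M_{k+1}-s=s+a'-\zeta$. Otherwise $M_{k+1}-s$ equals $V(a',s+a')$ if $T_x>k+1$, and equals the larger or equal value $s+a'$ if $x$ is reached through another color. Thus
\[
\E[M_{k+1}]-s\ge\E\big[\theta(a)(s+a'-\zeta)+q^aV(a',s+a')\big].
\]
The bracket is non-decreasing in $a'$. Take the $a$ nodes in turn. By $(*)$, when $j$ new nodes have been found, the next one can test $u-j$ edges to unfound nodes of $Q$. So $a'$ stochastically dominates the variable $Y$ in (\ref{rec}). Using $\E Y=u\theta(a)$, (\ref{rec}) and $\zeta=m+1/\pi$, we obtain
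\[
\E[M_{k+1}]-s\ge\theta(a)(s+u-m)-r(a,u)/\pi\ge M_k-s .\qquad\square
\]

Now let $R_k=\{x:T_x\le k\}$, and give each ordered pair of adjacent nodes $(x,y)$ with $x\in R_k$ the weight $1/\zeta_{xy}$. The total weight is at most $\Lambda|R_k|$. If $T_y\le T_x$, the pair is counted once by the second term of $X_k$ at $x$. If $T_x<T_y$, it is counted once by the first term of $X_k$ at $y$. Nothing is counted at $o$. Hence
\[
\Lambda\,\E|R_k|\ge\sum_{x\ne o}\sum_{\rm colors}\frac{\E X_k}{\zeta}
\ge\sum_{x\ne o}\sum_{\rm colors}\Prob(F_k)\ge\E|R_k|-1 .
\]
All these sums are finite. Letting $k\to\infty$ proves (\ref{thm1}).

\section{Estimates for a single clique}\label{aC}

Let $c\ge3$ and $mp\le1/15$, so that $p\le1/30$. Define
\[
\phi(k)=\pi_c-\pi_{\max(c-k,2)},\qquad g(k)=q^k\phi(k),\qquad \psi(k)=g(k)/\theta(k)\quad(k\ge1).
\]
Put $\psi_*=1.15p$, $L=2.38p^2$ and $\eta(j)=1-\theta(j)(\kappa/j+\pi+\psi_*)$.

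\medskip\noindent\textbf{Lemma 2.}
\emph{(i) $\psi$ is non-increasing, $\psi\le\psi_*$, and $\psi(k)-\psi(k+1)\le L$ for $1\le k\le m-2$.
(ii) $g$ is non-decreasing on $\{0,\dots,m-1\}$.
(iii) $\eta(2)>0$, and $\eta(j+1)-\eta(j)\ge0.42\,p\,q^{j-1}$ for $j\ge1$.}\medskip

\emph{Proof.} We use two standard facts. The BK inequality \cite{BK} bounds the probability that several connections occur along disjoint edge sets by the product of their probabilities. The tree-graph inequality \cite{AN} gives $\E\bar n^2\le(\E\bar n)^3$, where $\bar n$ is the cluster size of a node in $K_m$. Counting paths gives
\[
\pi\le\frac{p}{1-(m-1)p}\le\tfrac{15}{14}p,\qquad \E\bar n\le\tfrac{15}{14}.
\]

For $3\le j\le c$, the difference $\Delta_j=\pi_j-\pi_{j-1}$ is the probability that two given nodes $x,y$ of $K_j$ are connected, but only through a third given node. Hence $p^2(1-\pi)\le\Delta_j\le\pi^2$, the upper bound by BK.

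For $4\le j\le c$, take four nodes $x,y,v,w$ of $K_j$. Inclusion and exclusion gives $\Delta_j-\Delta_{j-1}=\Prob(A)-\Prob(A')$. Here $A$ is the event that $x,y$ are connected and every connecting path uses both $v$ and $w$. The event $A'$ is that some path avoids $v$ and some path avoids $w$, but none avoids both. By BK, $\Prob(A)\le2\pi^3$.

Let $X,Y$ be the clusters of $x,y$ after $v,w$ are deleted. The event $A$ occurs if $X\ne Y$, the edges $xv,vw,wy$ are occupied, $v$ has no occupied edge to $Y$, and $w$ has none to $X$. So $\Prob(A)\ge p^3q^{m}(1-\pi)\ge0.9p^3$. On the other hand,
\[
\Prob(A')=\E\big[\theta(|X|)^2\theta(|Y|)^2;X\ne Y\big]\le p^4(\E\bar n^2)^2\le0.06p^3 .
\]
Therefore $0\le\Delta_j-\Delta_{j-1}\le2\pi^3$.

(i) Write $\psi(k)=\alpha_k\beta_k$, with $\alpha_k=\phi(k)/k$ and $\beta_k=kq^k/\theta(k)$. For $k\le m-1$, $\alpha_k$ is the mean of $\Delta_c,\dots,\Delta_{c-k+1}$, and beyond that $\phi$ is constant. So $\alpha_k$ is non-increasing and at most $\pi^2$, and $\alpha_k-\alpha_{k+1}\le\pi^3$ for $k\le m-2$. Next, $1/(p\beta_k)$ is the mean of $q^{-1},\dots,q^{-k}$. So $q\beta_k\le\beta_{k+1}\le\beta_k\le1/p$, and $\beta_k-\beta_{k+1}\le1$. The claims follow from $\pi^2/p\le\psi_*$ and $\pi^3/p+\pi^2\le L$.

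(ii) For $k\le m-2$,
\[
q^{-k}[g(k+1)-g(k)]=q\Delta_{c-k}-p\phi(k)\ge qp^2(1-\pi)-mp\,\pi^2>0 .
\]

(iii) The bound on $\pi$ gives $\kappa p\ge(1-\pi)(1+p)\ge0.99$. For an upper bound, note that $\pi=\E\theta(\bar n)$ and
\[
\kappa\pi=1+(m-1)\pi-m\pi^2\le1+(m-1)\pi_{c-1}=\E\bar n ,
\]
since $\Delta_c\le\pi^2$. Also $\theta(j)\ge pj-p^2j(j-1)/2$ and $\E[\bar n(\bar n-1)]\le0.16\,\E\bar n$. Hence $\kappa p\le1/(1-0.08p)$. As $\pi+\psi_*\le0.075$,
\[
\eta(2)\ge1-\frac{1-p/2}{1-0.08p}-0.15p>0 .
\]
Finally, $\theta(j)/j$ is $p$ times the mean of $1,q,\dots,q^{j-1}$, and $q^i-q^j\ge(j-i)pq^{j-1}$ for $i<j$. This gives $\theta(j)/j-\theta(j+1)/(j+1)\ge p^2q^{j-1}/2$. Therefore
\[
\eta(j+1)-\eta(j)\ge pq^{j-1}\big(\kappa p/2-\pi-\psi_*\big)\ge0.42\,pq^{j-1}.\qquad\square
\]

\section{Proof of Theorem 2}\label{aD}

\subsection{Reduction to one color at one node}

Let $y\in Q$, and delete a set of nodes that contains neither $x$ nor $y$ and includes $k$ neighbors of $y$. We claim that $x$ and $y$ remain connected with probability at least $\pi-\phi(k)$.

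The surviving neighbors of $y$ along the chosen color include $x$, and they span a graph of minimum degree at least $m-k-1$. If $k<m$, the cluster of $x$ in that graph dominates a cluster of $K_{m-k}$ in size, by the argument of $(*)$. So $y$ is attached to it with probability at least $\pi_{c-k}$. The edge $xy$ alone gives $\pi_2$ in every case, which proves the claim. Taking $k=0$ gives $\tau_{xy}\ge\pi$, and so (\ref{local}) holds for $o=x$.

Now let $o\ne x$. Let $\Nx$ be the set of all neighbors of $x$, and $\C$ the cluster of $o$ in $G-x$. Put $N=|\C\cap\Nx|$ and $n=|\C\cap Q|$, so that $\tau_{ox}=\E\theta(N)$. For $y\in Q\setminus\{o\}$, let $\C_y$ be the cluster of $o$ in $G-x-y$. Put $N_y=|\C_y\cap\Nx|$, and let $k_y$ be the number of edges of $G$ from $y$ to $\C_y$. If $y\notin\C$ then $\C_y=\C$.

Condition on $\C$. The node $x$ is joined to $\C$ with probability $\theta(N)$. Independently, a node $y\in Q\setminus\C$ is connected to $x$ outside $\C$ with probability at least $\pi-\phi(k_y)$. Hence
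\begin{equation}\label{D1}
\sum_{y\in Q}(\tau_{oy}-\pi\tau_{ox})\ge\E\Big[n-\pi n\theta(N)-\sum_{y\in Q\setminus\C}\theta(N)\phi(k_y)\Big].
\end{equation}
Given $\C_y$, the node $y$ lies outside $\C$ with probability $q^{k_y}$ and inside with probability $\theta(k_y)$. Since $\phi(0)=0$,
\[
\E[\theta(N)\phi(k_y);y\notin\C]=\E[\theta(N_y)\psi(k_y);y\in\C].
\]
Define $\Psi=0$ if $n=0$, and otherwise
\begin{equation}\label{Psi}
\Psi=n\Big[1-\theta(N)\Big(\frac\kappa N+\pi\Big)\Big]-\sum_{y\in Q\cap\C,\ y\ne o}\theta(N_y)\psi(k_y).
\end{equation}
Then (\ref{D1}) becomes
\begin{equation}\label{D2}
\sum_{y\in Q}(\tau_{oy}-\pi\tau_{ox})-\kappa\,\E\big[\theta(N)\,n/N\big]\ge\E\Psi ,
\end{equation}
with $n/N$ read as zero when $N=0$. The fractions $n/N$ add up to one over the colors when $N>0$. So (\ref{local}) follows once we show that $\E\Psi\ge0$.

For $c=2$ this holds for all $p$. Here $\psi=0$ and $\kappa=(1-p^2)/p$. With $t=q^{N-1}$, convexity of $i\mapsto q^i$ gives $\theta(N)/N\le p(1+t)/2$. The bracket in (\ref{Psi}) is then at least $q[1+pt-(1+p)(1+t)/2]=q^2(1-t)/2\ge0$. From now on $c\ge3$.

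For $G=K_c$, (\ref{D2}) is an equality. Its left side is $1+(m-1)\pi-m\pi^2-\kappa\pi=0$. Moreover $N=n$ and $k_y=N_y$. Thus, for percolation on $K_m$ with a chosen root,
\begin{equation}\label{Psibar}
\bar\Psi=\bar n\Big[1-\theta(\bar n)\Big(\frac\kappa{\bar n}+\pi\Big)\Big]-\sum_y g(\bar N_y)
\qquad\text{satisfies}\qquad\E\bar\Psi=0 .
\end{equation}
The sum runs over the non-root nodes of the root cluster, and $\bar N_y$ is the size of that cluster after $y$ is deleted. We shall couple $\Psi$ to $\bar\Psi$.

\subsection{Coupling with a clique}

Call an edge of $G-x$ \emph{inner} if both its ends are in $Q$, and \emph{outer} otherwise. Condition on all outer edges. Two nodes are \emph{tied} if they are equal or joined by a path of occupied outer edges. If $o$ is tied to no node of $Q$, then $\Psi=0$. Otherwise choose a root $y_0\in Q$ tied to $o$.

Explore from $y_0$, processing nodes in the order in which they are found. Suppose $s$ nodes have been found when the processing of $v$ begins. Among the inner edges from $v$ to unfound nodes, choose $m-s$ by a fixed rule, which is possible by $(*)$. Call these \emph{regular} and the others \emph{spare}. Inspect the spare edges one at a time, and then the regular ones. Only occupied regular edges add nodes to the found set. No edge is inspected twice.

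The final found set $B\subset\C\cap Q$ has size $\bar n\le m$. On $B$, form a graph from the occupied regular edges together with the occupied edges between pairs of nodes that were both found before either was processed. Such pairs have not been inspected. If one of them is not an edge of $G$, use an independent virtual edge occupied with probability $p$. This graph is distributed as the root cluster in $K_m$. It defines $\bar N_y$ and $\bar\Psi$, and we set $Z=\Psi-\bar\Psi$.

We say that an \emph{alarm} occurs at the first moment when either a spare edge is seen to be occupied, or a node just found (including $y_0$) is tied to another node of $\Nx$. In both cases there is a \emph{witness}: a node of $\C\cap\Nx$ that has not yet been found. In the second case this is because a previously found node would already have raised the alarm. Let $S$ be the number of nodes found at the alarm, with $S=0$ if there is none.

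Each node has fewer than $m$ regular edges. So, given the history at any moment when $s$ nodes have been found,
\begin{equation}\label{growth}
\E[\bar n\mid\text{history}]\le\frac{s}{1-mp}\le\tfrac{15}{14}s .
\end{equation}

\emph{Contribution of an alarm.} By Lemma~2(i) and (\ref{Psibar}),
\[
\Psi\ge n\,\eta(N),\qquad \bar\Psi\le\bar n\,[\eta(\bar n)+\psi_*\theta(\bar n)],\qquad \psi_*\theta(\bar n)\le0.077p .
\]
If $N=\bar n$, then $n=\bar n$ and $Z\ge-0.077p\bar n$. If $N>\bar n$, Lemma~2(iii) gives $n\eta(N)\ge\bar n\eta(\bar n+1)$. Since $q^m\ge14/15$, we then have
\[
Z\ge\big(0.42\cdot\tfrac{14}{15}-0.077\big)p\bar n\ge0.31\,p\bar n .
\]
After the alarm, at most $m$ regular edges lead to the witness. With conditional probability at least $14/15$ it is never found, and then $N>\bar n\ge S$. Together with (\ref{growth}), this gives
\begin{equation}\label{alarm}
\E[Z;\text{alarm}]\ge\Big(0.31\cdot\tfrac{14}{15}-0.077\cdot\tfrac{15}{14}\Big)p\,\E S\ge0.2\,p\,\E S .
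\end{equation}

\emph{Contribution of no alarm.} In this case all inner edges leaving $B$ are vacant, and no node of $B$ is tied to another node of $\Nx$. So every occupied path from $o$ in $G-x$ that meets $\Nx$ does so first at $y_0$, and any further visits follow inner edges within $B$. Hence $N=n=\bar n$, and $y_0$ contributes nothing to the sum in (\ref{Psi}). Every occupied inner edge within $B$ belongs to the coupled graph, so $1\le N_y\le\bar N_y\le m-1$ for $y\in B\setminus\{y_0\}$.

Let $\nu_y$ be the number of other nodes of $B$ that are not adjacent to $y$ in $G$. Then $k_y\ge\max(1,N_y-\nu_y)$. Lemma~2(i) and (ii) give
\[
\theta(N_y)\psi(k_y)\le g(N_y)+\theta(N_y)L\nu_y\le g(\bar N_y)+p\bar nL\nu_y .
\]
A node that is not adjacent to $\nu$ of the earlier found nodes has at least $\nu$ spare edges. Thus $\sum_y\nu_y\le2\sigma$, where $\sigma$ is the total number of spare edges. As $2L\le0.159p$, we obtain $Z\ge-0.159\,p^2\bar n\sigma$.

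Let $E_j$ be the event that a $j$th spare edge is inspected with no earlier alarm, and let $s_j$ be the number of nodes found at that time. On $E_j$, that edge raises the alarm with probability $p$, and then $S=s_j$. Therefore $p\sum_j\E[s_j;E_j]\le\E S$. By (\ref{growth}),
\[
\E[\bar n\sigma;\text{no alarm}]\le\sum_j\E[\bar n;E_j]\le\frac{15}{14}\,\frac{\E S}{p}.
\]
It follows that
\begin{equation}\label{quiet}
\E[Z;\text{no alarm}]\ge-0.18\,p\,\E S .
\end{equation}
Adding (\ref{alarm}) and (\ref{quiet}) gives $\E\Psi=\E Z\ge0$. Averaging over the outer edges proves (\ref{local}).

\subsection{From the local inequality to the mean cluster size}

Inequality (\ref{local}) says that $\tau_{ox}\le\delta_{ox}/d_o+\sum_yP_{xy}\tau_{oy}$. Iterating it, and using $\tau\le1$,
\[
\tau_{ox}\le\sum_{k<\ell}(P^k)_{xo}/d_o+(P^\ell\one)_x .
\]
We may assume that $h^*_o<\infty$. Then $h^*$ is finite throughout the component of $o$, because $h^*_x\ge P_{xy}h^*_y$. So the terms of (\ref{hstar}) tend to zero there. Since $d$ is bounded, $(P^\ell\one)_x\to0$. The symmetry $d_xP_{xy}=d_yP_{yx}$ gives $(P^k)_{xo}/d_o=(P^k)_{ox}/d_x$. Summing over $x$ yields $\chi_o\le h_o^*$, which completes the proof.

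\end{document}
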